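# Lifetime and Collapse Temperature of a Bose Gas with an Attractive Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the normal phase of a homogeneous three-dimensional Bose gas with a weak attractive contact interaction, cut off by a lattice. No mean-field or diagrammatic approximation is made. We prove that in a box of $L^3$ sites the gas remains metastable down to $T/T_0-1=Cn^{1/3}|a|\ln L$, where $T_0$ is the ideal condensation temperature, $n$ the density and $a$ the scattering length. In this range the compressibility stays close to its ideal value and there is no pairing order. Under the exact quantum dynamics the state survives at least for a time $\exp[c(T/T_0-1)/(n^{1/3}|a|)]$. The collapse predicted by the self-consistent $t$-matrix theory at $T/T_0-1\propto(n|a|^3)^{2/9}$ therefore does not occur. The free-energy barrier along an explicit path to collapse is of the same order as the exponent in our lifetime bound.

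---

Attractive Bose gases can be made to collapse in the laboratory, both in harmonic traps [1] and in a uniform box [2]. The condensates in these experiments are held up by their finite size. A large homogeneous gas is held up only by thermal pressure, and one would like to know how close it can be brought to the condensation temperature $T_0$ of the ideal gas.

There are two answers in the literature. Stoof [3] and Mueller and Baym [4] found that the compressibility diverges before pairing or condensation sets in. In the Hartree-Fock approximation this happens at $T_{\rm HF}/T_0-1\propto n^{1/3}|a|$. Jeon, Yin, Rhee and Thouless [5] showed that the paired state is a saddle point, and included fluctuations through a self-consistent $t$-matrix. They obtained the much larger shift $T_C'/T_0-1\propto(n|a|^3)^{2/9}$. The power counting developed for the repulsive gas [6] suggests instead a shift linear in $a$. None of these calculations bounds the terms it omits. Rigorous work has derived focusing classical Gibbs measures from the quantum gas in a mean-field limit [7], and has developed general theories of quantum metastability and bottlenecks [8]. To our knowledge it has not reached the collapse temperature or the lifetime of the homogeneous gas.

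In this paper we construct the metastable gas as a restricted Gibbs state, in the spirit of Penrose and Lebowitz [9], and prove that the restriction is almost never felt. This gives the lifetime, density, correlations and compressibility in Eqs. (20)–(24), and the bound (26) on the collapse temperature. We use the auxiliary-field representation of the Bose gas [10], in which the field is real when the interaction is attractive. The main step is to control each of the two conditional distributions of this representation separately.

We impose the cutoff by placing the gas on a periodic cubic lattice of side $L$. With $\hbar$, $T$ and the lattice spacing set to one, the Hamiltonian is

$$H=\sum_{x,y}h_{xy}\psi_x^\dagger\psi_y-\frac g2\sum_x n_x(n_x-1),\qquad h=-J\sum_e\nabla_e .\tag{1}$$

Here $\nabla_ef(x)=f(x+e)-f(x)$ for the six unit vectors $e$. The coupling is $g=8\pi J|a|>0$, where $a$ is the Born scattering length, equal to the true one up to a factor $1+O(g)$. We take $g$ small at fixed $J$, so that $n^{1/3}|a|$ is of order $g$. The value of $J$ is arbitrary, and the thermal wavelength $\sqrt{4\pi J}$ may be many lattice spacings.

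The distance from condensation is measured by a gap $\kappa^2$. With $E=h+\kappa^2$, let

$$n_\kappa=\frac1{L^3}\sum_{\bf q}\frac1{e^{E_{\bf q}}-1},\qquad \mu=-\kappa^2-2gn_\kappa,\qquad S=\frac\kappa g .\tag{2}$$

We fix any sufficiently small $\varepsilon>0$ and work in the range

$$L\ge\max(3,1/g),\qquad C_0\,g\ln L\le\kappa\le c_0 .\tag{3}$$

The positive constants $c,c_0,C_0$ depend on $J$ and $\varepsilon$. The constants implied by $\lesssim$ and $O(\cdot)$ depend only on $J$. In this range $S\ge C_0\ln L$ and $\kappa L\ge S$.

Since $H-\mu N$ is unbounded below, the gas has to be defined by excluding collapsed configurations. Put $\tilde n_x=n_x-n_\kappa$, and let $\mathcal D_p$ be the set of occupation numbers for which, for all $x$ and $e$,

$$|\tilde n_x|\le p\varepsilon S,\qquad \kappa|(E^{-1}\tilde n)_x|\le p\varepsilon S,\qquad|(\nabla_eE^{-1}\tilde n)_x|\le p\varepsilon S .\tag{4}$$

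Each condition has the form $|\sum_yf(y)\tilde n_y|\le p\varepsilon S$, and we call these $8L^3$ functions $f$ the test functions. Let $P$ and $P'$ project onto $\mathcal D_1$ and $\mathcal D_{1/2}$. Our state is

$$\rho=\frac{Pe^{-P(H-\mu N)P}}{{\rm Tr}\,Pe^{-P(H-\mu N)P}} .\tag{5}$$

It is translation invariant and commutes with $N$. Time evolution will always be generated by the unrestricted $H$.

All propagators will be compared with the weights

$$w(x)=\frac1{(1+|x|)(1+\kappa|x|)^4},\qquad k(x)=\frac{w(x)}{1+|x|},\tag{6}$$

where $|x|$ is the distance on the torus. They satisfy $w^2\le k$ and

$$\begin{gathered}\sum w\lesssim\kappa^{-2},\qquad\sum k\lesssim\kappa^{-1},\qquad\sum wk\lesssim\ln L,\\ w(x-z)w(z-y)\lesssim w(x-y)\,[w(x-z)+w(z-y)],\\ w*w\lesssim\kappa^{-2}w,\quad w*k\lesssim\kappa^{-1}w,\quad k*k\lesssim w,\quad w^3*w\lesssim w\ln L .\end{gathered}\tag{7}$$

The second line holds because one of the two distances is at least $|x-y|/2$. The last line follows by splitting the convolution sum into $|z|\le|x|/2$, $|x-z|\le|x|/2$, and the rest.

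To set up the auxiliary field we write, up to a constant,

$$H-\mu N=H_0+V,\qquad H_0=\sum_{x,y}E_{xy}\psi^\dagger_x\psi_y,\qquad V=-\frac g2\sum_x\tilde n_x^2+\nu N,\tag{8}$$

with $\nu=g(n_\kappa+\tfrac12)$. We divide imaginary time into $M$ steps of length $\delta=1/M$. A quantity is called *negligible* if it is at most $L^C(M^{-1}+M^Ce^{-cS})$, with $c$ and $C$ independent of $M$. We take $M=\lceil e^{c_1S}\rceil$, choosing first $c_1$ small and then $C_0$ large. Negligible quantities are then exponentially small in $S$, and smaller than any fixed power of $1/L$.

On the range of $P$ the operators $H_0$ and $V$ have norm at most $L^C$. Hence $e^{-\delta V/2}Pe^{-\delta H_0}Pe^{-\delta V/2}=e^{-\delta H'}$, with $\|H'-P(H_0+V)P\|\le\delta L^C$. Replacing the numerator of Eq. (5) by $(Pe^{-\delta H_0}Pe^{-\delta V})^M$, and normalizing, therefore changes $\rho$ negligibly in trace norm.

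The trace is now a sum of nonnegative terms over histories $n(X)$, where $X=(i,x)$, $i$ is taken modulo $M$, and every slice $n(i,\cdot)$ lies in $\mathcal D_1$. We introduce a real field $v(X)$ with norm $\|v\|^2=\delta\sum_Xv(X)^2$, and the joint weight

$$e^{-\|v+\nu+gn_\kappa\|^2/2g}\;e^{\delta\sum_Xv(X)n(X)}\prod_i\langle n(i,\cdot)|e^{-\delta H_0}|n(i+1,\cdot)\rangle .\tag{9}$$

Integration over $v$ restores the interaction. Given the history, the field is

$$v=u+\xi-\nu,\qquad u=g\tilde n,\tag{10}$$

where the $\xi(X)$ are independent centered Gaussians of variance $g/\delta$. Given the field, the history is that of an ideal gas in the potential $-v$, conditioned to stay in $\mathcal D_1$.

Let $Q$ be the matrix with elements $e^{-\delta E}(x,y)$ between $(i,x)$ and $(i+1,y)$. Without the conditioning, the ideal gas has Green's function, partition function and density

$$G[v]=\sum_{l\ge0}(Qe^{\delta v})^l,\qquad\mathcal Z[v]=\det(1-Qe^{\delta v})^{-1},\qquad n_v(X)=G[v](X,X)-1 .\tag{11}$$

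On the infinite lattice, shifting the Fourier contour by $(1+s)^{-1/2}$ gives $e^{-sh}(x)\lesssim(1+s)^{-3/2}e^{-|x|/\sqrt{1+s}}$. A gradient supplies another factor $(1+s)^{-1/2}$. Summing over $s$ with weight $e^{-\kappa^2s}$, and over periodic images, we find for $G_0=G[0]$

$$G_0(X,Y)\lesssim w(x-y),\qquad\kappa G_0(X,Y)+|\nabla_eG_0(X,Y)|\lesssim k(x-y).\tag{12}$$

The same bounds hold for $E^{-1}$. Thus every test function obeys $|f(y)|\lesssim k(y-x)$ for some $x$.

We will show that *every* allowed history produces, with overwhelming probability, a field for which $G[v]$ is close to $G_0$. We then show that every such field produces a history well inside the allowed set.

We begin with the potential $u$ alone. It is not pointwise small compared with $\kappa^2$, so we remove it by an exponential transformation, as is done for the parabolic Anderson model [11]. Let $\Phi=\delta G_0u$. This is an average over slices of $e^{-\tau E}(1-e^{-E})^{-1}u$, with $0\le\tau<1$. The operator here differs from $E^{-1}$ by one whose Fourier symbol is uniformly smooth, and whose kernel is therefore summable. Equation (4) gives $|\Phi|\lesssim\varepsilon$ and $|\nabla_e\Phi|\lesssim\varepsilon\kappa$.

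Since $\Phi-Q\Phi=\delta u$, the matrix $Qe^{\delta u}$ is conjugate, by the diagonal matrix $e^{Q\Phi}$, to $\tilde Q=e^{-Q\Phi}Qe^\Phi$. Expanding in $\delta$, we obtain for any function $\Psi$

$$\begin{gathered}(\tilde Q-Q)\Psi(i,x)=\delta\Big[\beta_0+\sum_e\beta_e\nabla_e\Big]\Psi(i+1,x)+O(\delta^2\max|\Psi|),\\ \beta_e=J(e^{\nabla_e\Phi}-1)=O(\varepsilon\kappa),\qquad\beta_0=\kappa^2\Phi+J\sum_e(e^{\nabla_e\Phi}-1-\nabla_e\Phi)=O(\varepsilon\kappa^2).\end{gathered}\tag{13}$$

The row sums of $\tilde Q$ are less than one, so $G[u]$ is finite. By Eq. (12), $W=(\tilde Q-Q)G_0$ satisfies $|W|\lesssim\delta\varepsilon\kappa k$. The $l$th term of $(1-\tilde Q)^{-1}=\sum_lG_0W^l$ is then $\lesssim(C\varepsilon)^lw$.

On the diagonal the conjugation drops out. There the terms with $l\ge2$ sum to $O(\varepsilon^2\kappa)$, because $k*k\lesssim w$ and $\sum w^2\lesssim1/\kappa$. The term $l=1$ is $\lesssim\varepsilon\kappa\sum wk$.

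The average of the term $l=1$ over $X$ is smaller. Its trace equals that of $(\tilde Q-Q)G_0^2$, and the relevant block of $\delta G_0^2$ has the even symbol $\sum_{j\ge1}je^{-(j-\delta)E_{\bf q}}\lesssim E_{\bf q}^{-2}$. At zero separation this block is $O(1/\kappa)$ and its gradient is $O(1)$, so Eq. (13) gives the average $O(\varepsilon\kappa)$. Writing a bar for the average over $X$, we have

$$|G[u]-G_0|\lesssim\varepsilon w,\qquad|n_u(X)-n_\kappa|\lesssim\varepsilon\kappa\ln L,\qquad|\overline{n_u}-n_\kappa|\lesssim\varepsilon\kappa .\tag{14}$$

Next we add the noise $\xi$. The power counting is that of the band edge in the weakly disordered Anderson model [12]. We close the estimates by a continuity argument for the Dyson equation, in the manner of Ref. [13].

Fix $B$ with $G_0\le Bw$, and let $\mathcal K_j$ be the set of fields with $G[v]\le jBw$ for all $X,Y$. Each element of $G=G[v]$ is a sum of exponentials of linear functions of $v$, so $\mathcal K_j$ is convex. Moreover,

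$$\frac{\partial G(X,Y)}{\partial v(Z)}=\delta\,(G-1)(X,Z)\,G(Z,Y).\tag{15}$$

By Eq. (7), the functions $G(X,Y)/w(x-y)$ and $\sum_yf(y)n_v(i,y)$ have Lipschitz constants $\lesssim\kappa^{-1/2}$ on $\mathcal K_5$. For the second we use $k*w^2\lesssim w$. Hence there is an $r$ of order $\sqrt\kappa$ such that the ball of radius $r$ about any point of $\mathcal K_j$, $j\le4$, lies in $\mathcal K_{j+1}$.

We need three standard facts about the Gaussian field $\xi$ [14]. First, the $s$-neighborhood of a set of probability at least $1/2$ has probability at least $1-e^{-s^2/2g}$. Second, a function with Lipschitz constant $\ell$ deviates from its mean by more than $s$ with probability at most $2e^{-s^2/2g\ell^2}$. Third,

$$|{\rm Cov}(F,F')|\le\frac g\delta\sum_Z\big(\mathbb E|\partial_ZF|^2\,\mathbb E|\partial_ZF'|^2\big)^{1/2}.$$

Assume for the moment that $v\in\mathcal K_3$ with probability at least $1/2$. Let $\Theta(v)$ equal one within distance $r/2$ of $\mathcal K_3$, vanish beyond distance $r$, and be linear in the distance in between. The distance exceeds $r/3$ with probability at most $e^{-cS}$. All terms involving $1-\Theta$, or a derivative or small shift of $\Theta$, are therefore negligible.

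We multiply the resolvent identity

$$G-G[u]=(G[u]-1)\,(e^{\delta(\xi-\nu)}-1)\,G$$

by $\Theta$ and average over $\xi$. Under the average, a factor $e^{\delta\xi(Z)}$ is equivalent to a factor $e^{\delta g/2}$ together with a shift of $\xi(Z)$ by $g$. By Eq. (15) this shift changes $G(Z,Y)$ by $\delta g\,n_v(Z)G(Z,Y)+O(\delta^2)$. Up to negligible terms we obtain

$$\mathbb E[\Theta G(X,Y)]-G[u](X,Y)=g\delta\sum_Z(G[u]-1)(X,Z)\;\mathbb E\big[\Theta\,(n_v(Z)-n_\kappa)\,G(Z,Y)\big].\tag{16}$$

The covariance inequality and Eq. (15) bound the covariance of $\Theta n_v(Z)$ and $\Theta G(Z,Y)$ by a constant times $g\,w^3*w\lesssim gw\ln L$. With $d=\max_Z|\mathbb E[\Theta n_v(Z)]-n_\kappa|$, it follows that

$$\big|\mathbb E[\Theta G]-G[u]\big|\lesssim g\,(d+g\ln L)\;w*w .\tag{17}$$

On the diagonal $w*w\lesssim1/\kappa$, so Eq. (14) gives $d\lesssim\varepsilon\kappa\ln L+(d+g\ln L)/S$. Thus $d\lesssim\varepsilon\kappa\ln L$. For large $C_0$ the right side of Eq. (17) is then $\lesssim\varepsilon w$, and on the diagonal it is $\lesssim\varepsilon\kappa$. Consequently $\mathbb E[\Theta\,\overline{n_v}]=n_\kappa+O(\varepsilon\kappa)$. Also, the mean of $\Theta\sum_yf(y)[n_v(i,y)-n_\kappa]$ is $O(d/\kappa)=O(\varepsilon\ln L)$, which is less than $\varepsilon S/16$.

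Define $\mathcal N_p$, for $p=1,2$, as the set of fields satisfying

$$|G[v]-G_0|\le pC_1\varepsilon w,\qquad\Big|\sum_yf(y)[n_v(i,y)-n_\kappa]\Big|\le\frac{p\varepsilon S}8\quad\text{for all }f,i,\tag{18}$$

where $C_1$ is a large constant depending only on $J$. For small $\varepsilon$ we have $\mathcal N_2\subset\mathcal K_2$. Extend the Lipschitz functions above from $\mathcal K_5$ to all fields, keeping their bounds and Lipschitz constants. Their means differ negligibly from those just estimated, and each deviates by $s$ with probability at most $2e^{-cs^2S}$. There are at most $M^2L^C$ of them. Hence $v\in\mathcal N_1$ except with negligible probability.

It remains to remove the assumption on $\mathcal K_3$. Consider $v_\theta=u+\sqrt\theta\,\xi-\theta\nu$ for $0\le\theta\le1$. The argument above applies with $\theta g$ as the strength of the noise, uniformly in $\theta$. At $\theta=0$ we have $v_0\in\mathcal K_2$ by Eq. (14). Choose a step in $\theta$ so small that $v_\theta$ moves by less than $r$ with probability at least $3/4$. If $v_\theta\in\mathcal K_2$ with probability at least $3/4$, then after one step the field is in $\mathcal K_3$ with probability at least $1/2$. The argument then returns it to $\mathcal N_1\subset\mathcal K_2$ with probability at least $3/4$. Finitely many steps reach $\theta=1$.

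We now turn to the other conditional distribution. Fix $v\in\mathcal N_2$ and a slice $i$, and let $\gamma$ be the restriction of $G[v]-1$ to that slice. For a test function $f$ put $F=\sum_yf(y)n(i,y)$. In the unconditioned ideal gas,

$$\ln\langle e^{\lambda F}\rangle_v=-\ln\det[1-\gamma(e^{\lambda f}-1)]=\sum_{l\ge1}\frac1l{\rm tr}\,[\gamma(e^{\lambda f}-1)]^l .\tag{19}$$

Center $k$ on the test function, and let $A(x,y)=k(x)^{1/2}w(x-y)k(y)^{1/2}$. For $|\lambda|\le1$ the $l$th trace is at most $(C|\lambda|)^l{\rm tr}A^l$ in modulus. The splitting used for Eq. (7) gives

$$\sum_yw(x-y)k(y)(1+|y|)^{-1/2}\lesssim(1+|x|)^{-1/2},$$

so $\|A\|\lesssim1$ by the Schur test. Also ${\rm tr}A^2\lesssim\sum wk\lesssim\ln L$. The series therefore converges for $|\lambda|\le\lambda_0$, with $\lambda_0$ depending only on $J$, and equals $\lambda\sum_yf(y)n_v(i,y)+O(\ln L)$.

By Chebyshev's inequality, $F$ deviates from its mean by more than $\varepsilon S/4$ with probability at most $L^Ce^{-\lambda_0\varepsilon S/4}$. With Eq. (18), all slices lie in $\mathcal D_{1/2}$ except with negligible probability. In particular, taking $v=0$ shows that $\mathcal D_1$ is not empty.

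The two halves now fit together. In the joint distribution (9), the field lies in $\mathcal N_1$ except with negligible probability, because this holds for each allowed history. For such a field the conditioning on $\mathcal D_1$ has negligible effect, and the history lies in $\mathcal D_{1/2}$. Therefore

$${\rm Tr}\,\rho\,(1-P')\le e^{-cS}.\tag{20}$$

This bound controls the real-time dynamics by a bottleneck argument (compare Ref. [8]). One hop changes each quantity in Eq. (4) by $O(1)$, so $(1-P)HP'=0$. Since $\rho$ commutes with $PHP$, the commutator $[H,\rho]$ equals $(1-P)HP(1-P')\rho$ minus its adjoint. By the Schwarz inequality its trace norm is at most $L^C[{\rm Tr}\,\rho(1-P')]^{1/2}$. Integrating in time and decreasing $c$, we obtain

$$\big\|e^{-iHt}\rho\,e^{iHt}-\rho\big\|_1\le|t|\,e^{-cS}.\tag{21}$$

The stability does not depend on fine tuning of the initial state. Any state $\rho_1\le\Gamma\rho$ is found outside $\mathcal D_{1/2}$ at time $t$ with probability at most $\Gamma(1+|t|)e^{-cS}$.

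We next show that $\rho$ describes a normal gas. For $v\in\mathcal N_2$, Wick's theorem bounds each fixed moment of $N$ in the ideal gas by $L^C$. The conditioning therefore changes its mean and variance negligibly. The mean is $N_v=L^3\overline{n_v}$, whose average we found after Eq. (17). Hence the density is

$$n=n_\kappa+O(\varepsilon\kappa).\tag{22}$$

Inserting $\psi_x^{\dagger j}\psi_y^j$, with $j=1$ or $2$, into the trace leaves all terms nonnegative and leaves Eq. (10) unchanged. We may thus restrict the numerator to $v\in\mathcal N_1$ with negligible relative error, and then drop the projectors to get an upper bound. What remains is $\mathcal Z[v]$ times $j!$ times the $j$th power of an element of $\gamma$. The denominator is at least the corresponding integral of $\mathcal Z[v]/2$ over $\mathcal N_1$. It follows that

$$0\le\langle\psi_x^\dagger\psi_y\rangle\lesssim w(x-y),\qquad0\le\langle\psi_x^{\dagger2}\psi_y^2\rangle\lesssim w(x-y)^2 .\tag{23}$$

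Both correlations are summable uniformly in $L$, so there is neither a condensate nor pairing order.

Mechanical collapse is identified in Refs. [3–5] by the divergence of $\partial n/\partial\mu$. At fixed $P$ this derivative is ${\rm Var}N/L^3$. Its ideal value is $\chi_0=-\partial n_\kappa/\partial\kappa^2$, which is of order $1/\kappa$. For $v\in\mathcal N_2$ the conditional variance of $N$ is ${\rm tr}(\gamma+\gamma^2)$, which equals $L^3\chi_0[1+O(\varepsilon)]$ by Eqs. (18) and (7). To this we must add the variance of $N_v$ under the distribution $\pi$ of the field.

Let $\pi'$ be the distribution proportional to $e^{-\|v+\nu+gn_\kappa\|^2/2g}\mathcal Z[v]$ on the convex set $\mathcal K_2$. By Eq. (15), the Hessian of $\ln\mathcal Z$ there is $\lesssim\sum w^2\lesssim1/\kappa$, which is less than $1/2g$. Thus $\pi'$ is log-concave with curvature at least $1/2g$. The Brascamp-Lieb inequality [15] then states that ${\rm Var}F\le2g\,\mathbb E\|\nabla F\|^2$ for every Lipschitz function $F$.

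We first apply it to $F=[1-{\rm dist}(v,\mathcal N_1)/\sqrt g\,]_+$. Our Lipschitz bounds show that this function vanishes outside $\mathcal N_2$, so

$$\pi'(\mathcal N_1)\,[1-\pi'(\mathcal N_2)]\le2\pi'(\mathcal N_2\setminus\mathcal N_1).$$

On $\mathcal N_2$ the distributions $\pi$ and $\pi'$ are proportional up to a negligible relative error, and $\pi$ is concentrated on $\mathcal N_1$. The right side is therefore a negligible multiple of $\pi'(\mathcal N_1)$, so $\pi$ and $\pi'$ differ negligibly. We next take $F=N_v$, for which $\|\nabla F\|^2\lesssim L^3/\kappa^2$. Its variance is $\lesssim L^3\chi_0/S$, and we conclude that

$$\frac{\partial n}{\partial\mu}=\chi_0\,[1+O(\varepsilon)].\tag{24}$$

To express these results in terms of temperature, let $n_c(J)$ be the critical density of the ideal lattice gas. Then $n_\kappa=n_c-\kappa/(4\pi J^{3/2})+O(\kappa^2+1/L)$, and $T_0$ is defined by $n=n_c(JT/T_0)$. Equation (22) gives

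$$\frac T{T_0}-1=\frac{\kappa\,[1+O(\varepsilon)]}{4\pi J^{5/2}|n_c'(J)|}.\tag{25}$$

Thus $S$ is of order $(T/T_0-1)/(n^{1/3}|a|)$. By Eq. (21), the state changes by less than $1/L$ during a time $t\ge1$ as soon as $S$ exceeds a constant times $\ln(Lt)$. The temperature $T_{\rm coll}$ down to which a sample can be kept for this time therefore satisfies

$$\frac{T_{\rm coll}}{T_0}-1\le C\,n^{1/3}|a|\,\ln(Lt),\tag{26}$$

provided $L\ge1/g$ and the right side is small. Here $C$ depends only on $J$.

This rules out the exponent $2/9$. The calculation of Ref. [5] rests on the long-wavelength form of the propagator, and places the collapse at $\kappa\sim g^{2/3}$. That point lies well inside the range (3) when $1/g\le L\le\exp(cg^{-1/3})$ with $c$ small. The compressibility there is nearly ideal, and the lifetime is at least $\exp[c(n|a|^3)^{-1/9}]$.

The discrepancy can be traced to the approximation $\Sigma\approx2t(0,0)n$ for the self-energy. It applies the infrared enhancement of the $t$-matrix, of order $g^2/\kappa$, to collisions with all the atoms, although most of them have thermal momenta. The resulting term competes with $\kappa^2$ at $\kappa\sim g^{2/3}$. In Eqs. (16) and (17), the correction beyond Hartree-Fock is only of order $g^2\ln L$.

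Finally we compare the exponent in Eq. (21) with the cost of an explicit route to collapse. Apply to $\rho$ the unitary displacement $\psi_x\to\psi_x+\varphi_x$. The entropy is unchanged, and averages that do not conserve $N$ vanish in $\rho$. The grand potential therefore changes by exactly

$$\Delta\Omega=\langle\varphi,(h-\mu-2gn)\varphi\rangle-\frac g2\sum_x|\varphi_x|^4 .\tag{27}$$

By Eq. (22), $-\mu-2gn=\kappa^2[1+O(\varepsilon)]$. Choose $\varphi_x=\alpha\kappa g^{-1/2}R(\kappa x/\sqrt J)$, where $R$ is the positive radial solution of $-\nabla^2R+R=R^3$. This is the familiar instanton of the quartic theory [16], for which $\int R^4=4\int R^2$ and $\int R^2\approx18.9$. Up to a factor $1+O(\varepsilon)$ in each term,

$$\Delta\Omega=(4\alpha^2-2\alpha^4)J^{3/2}S\int R^2 .$$

This passes through a maximum at $\alpha=1$ and then decreases without bound. The Hartree-Fock condition $2g\chi_0=1$ corresponds to $J^{3/2}S=1/4\pi$, so the height of the maximum is

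$$\frac{\Delta\Omega_{\max}}T=\frac{\int R^2}{2\pi}\,\frac{T-T_0}{T_{\rm HF}-T_0}\,[1+O(\varepsilon)]\approx3.0\,\frac{T-T_0}{T_{\rm HF}-T_0}.\tag{28}$$

This is again of order $S$. If the gas decays at the rate given by Langer's nucleation theory [17], proportional to $L^3e^{-\Delta\Omega_{\max}/T}$, then Eq. (26) has the correct order, including the logarithm. That last step is a semiclassical expectation. We have proved a lower bound on the lifetime but no upper bound, and our constant $c$ is not optimal. Our constants also depend on the ratio of the thermal wavelength to the cutoff length. The proof therefore does not cover a scattering length comparable to the range of the force, where few-body recombination is a separate channel of decay.
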